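\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ep}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wt}{\operatorname{wt}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\title[Folding without diagram automorphisms]{Folding string polytopes and Nakashima-Zelevinsky polytopes without diagram automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Fujita showed that the string polytopes and Nakashima-Zelevinsky polytopes of a simply-laced Lie algebra project onto those of the fixed point subalgebra of a diagram automorphism. We extend this theorem to weighted partitions of any symmetrizable Dynkin diagram, and prove that it holds exactly when the partition satisfies an explicit linear condition. No automorphism is needed, the blocks may contain edges, and the folded Coxeter group need not be crystallographic. We also examine arbitrary highest weights and lattice points. Both strengthenings of the projection theorem fail in general, and in Fujita's setting both hold for the Nakashima-Zelevinsky polytopes of alternating words.
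\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the comparison of Newton-Okounkov polytopes of Schubert varieties of different types. Kaveh \cite{Kav} and Fujita-Naito \cite{FN} identified two families of such polytopes, up to sign, with the string polytopes $\Delta_\bj(\lambda)$ and the Nakashima-Zelevinsky polytopes $\widetilde\Delta_\bj(\lambda)$. Here $\bj$ is a reduced word and $\lambda$ a dominant weight.

Fujita \cite{Fuj} related these polytopes by folding. Let $\mathfrak g$ be a simply-laced simple Lie algebra, $\omega$ a diagram automorphism whose orbits contain no edges, and $\lambda$ an $\omega$-invariant weight. His theorem says that summing coordinates over orbits maps both polytopes onto the corresponding polytopes of $\mathfrak g^\omega$. The proof uses positivity of the canonical basis and a second simply-laced algebra with an automorphism; he points out that it carries over to Kac-Moody algebras, and lists the affine pairs to which it applies.

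We replace the automorphism by a weighted partition. Let $\mathfrak g$ be a symmetrizable Kac-Moody algebra with simple roots $\alpha_i$ and simple coroots $h_i$, $i\in I$, and write $\lambda_i=\langle\lambda,h_i\rangle$. A \emph{weighted partition} consists of a decomposition $I=I_0\sqcup\bigsqcup_{p\in\hat I}I_p$ with all $I_p\neq\emptyset$, and real numbers $u_i$ which are zero on $I_0$ and positive elsewhere. We require that each $J_p=I_0\cup I_p$ be of finite type, and that $(u_i)_{i\in J_p}$ be invariant under the opposition involution of $J_p$. Let $\beta_p\in\sum_{i\in J_p}\R\alpha_i$ be defined by $\langle\beta_p,h_i\rangle=2u_i$ for $i\in J_p$. A real weight $\lambda$ is \emph{balanced} if $(\lambda_i)_{i\in J_p}$ is a multiple of $(u_i)_{i\in J_p}$ for each $p$. The weighted partition is a \emph{folding} if
\begin{enumerate}
\item[(F)] every $\beta_p$ is balanced.
\end{enumerate}
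Using an invariant form with all $(\alpha_i,\alpha_i)>0$, we set
\begin{equation}\label{e:data}
\hat a_{pq}=\frac{2(\beta_q,\beta_p)}{(\beta_p,\beta_p)},\qquad
\hat\lambda_p=\frac{2(\lambda,\beta_p)}{(\beta_p,\beta_p)},\qquad
c_i=\frac{(\alpha_i,\beta_p)}{(\beta_p,\beta_p)}\quad(i\in J_p).
\end{equation}
Write $w_J$ for the longest element of a finite parabolic subgroup $W_J$ of the Weyl group $W$. For a folding, the elements $\theta_p=w_{J_p}w_{I_0}$ generate a Coxeter group $\hat W$. Fix a reduced word $\bj(p)$ for each $\theta_p$. For a word $\bp=(p_1,\dots,p_r)$, let $\Theta(\bp)=(j_{k,l})$ be the concatenation of the blocks $\bj(p_1),\dots,\bj(p_r)$, and define a linear map $\Omega$ to $\R^r$ by
\[\Omega(x)_k=\sum_l c_{j_{k,l}}\,x_{k,l}.\]
The polytopes of the real matrix $\hat A=(\hat a_{pq})$ are defined in Section 2. They are the usual ones when $\hat A$ is integral. Our main result is as follows.

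\begin{thmA}
For every folding, every reduced word $\bp$ in $\hat W$, and every dominant real weight $\lambda$,
\[\Omega\bigl(\Delta_{\Theta(\bp)}(\lambda)\bigr)\subset\Delta_\bp(\hat\lambda)\qquad\text{and}\qquad
\Omega\bigl(\widetilde\Delta_{\Theta(\bp)}(\lambda)\bigr)\subset\widetilde\Delta_\bp(\hat\lambda).\]
Both inclusions are equalities if $\lambda$ is balanced. Conversely, a weighted partition for which the first equality holds for all balanced dominant $\lambda$ and all words $(p,q)$ with $p\ne q$ is a folding.
\end{thmA}

Fujita's theorem is the case where the $I_p$ are the orbits of $\omega$. New cases include the following (see Example \ref{x:foldings}):
\begin{itemize}
\item the folding $A_{2n}\to B_n$, which is excluded in \cite{Fuj}, and any group of diagram automorphisms whose orbits are of finite type;
\item foldings without symmetry, such as $B_3\to G_2$;
\item foldings with $I_0\ne\emptyset$, such as $A_{nk-1}\to A_{n-1}$;
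\item non-crystallographic foldings, such as $E_8\to H_4$.
\end{itemize}
Every Coxeter group of finite rank occurs as $\hat W$.

One would also like equality for all dominant weights, and surjectivity on lattice points. We show that both statements are false in general, and that both are true for a natural class of words. Call a word \emph{alternating} if, whenever two joined vertices both occur in it, their occurrences alternate. Powers of a Coxeter word are examples.

\begin{thmB}
Let $\mathfrak g$ and $\omega$ be as in Fujita's theorem, and let $\lambda$ be any dominant integral weight.
\begin{enumerate}
\item The equality $\Omega(\Delta_{\Theta(\bp)}(\lambda))=\Delta_\bp(\hat\lambda)$ holds for all reduced words $\bp$ if and only if $\lambda$ is $\omega$-invariant. Even then, $\Omega$ need not be surjective on lattice points.
\item If $\bp$ is reduced and alternating, then $\Omega(\widetilde\Delta_{\Theta(\bp)}(\lambda))=\widetilde\Delta_\bp(\hat\lambda)$, and every lattice point lifts to a lattice point. For other reduced words the equality can fail.
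\end{enumerate}
\end{thmB}

In the generality of Theorem A there may be no subgroup to restrict functions to, and no symmetry to average over. We use convexity instead. First, the folded polytopes are slices of the original ones. Second, near a generic point of the slice, the transition map between the two parametrizations of the crystal commutes with $\Omega$. Since the functions $\ep_i$ are convex, this local statement gives the global inclusions.

Slices of this kind are known for diagram automorphisms, by work of Kashiwara \cite{Kas4}, Naito-Sagaki \cite{NS} and Fujita \cite[Sect.\ 4]{Fuj}. Biane-Bougerol-O'Connell \cite{BBO} introduced string polytopes for finite Coxeter groups, and used such slices to compare dihedral groups with type $A$. Subgroups such as $\hat W\subset W$ were studied by Lusztig \cite{Lus1}, M\"uhlherr \cite{Muh} and Elias-Heng \cite{EH}. Jung-Oh \cite{JO} recently treated the related folding of cluster algebras under admissible group actions.

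Sections 2 and 3 describe the polytopes by piecewise-linear formulas and recall their convexity. Section 4 constructs the slices. Section 5 proves the projection statement of Theorem A. Section 6 contains its converse and the negative parts of Theorem B, and Section 7 treats alternating words.

\section{String polytopes and Nakashima-Zelevinsky polytopes for real matrices}

In this section $A=(a_{ij})_{i,j\in I}$ is any real matrix with $a_{ii}=2$, and $\bj=(j_1,\dots,j_N)$ is a word in $I$. We put $\bj'=(j_2,\dots,j_N)$ and write $\op$ for reversal. For $z\in\R^N$, set
\[\sigma_n(z)=z_n+\sum_{m<n}a_{j_nj_m}z_m,\qquad \sigma^*_n(z)=z_n+\sum_{m>n}a_{j_nj_m}z_m .\]
The forms $\sigma_n$ are a coordinate system on $\R^N$.

\begin{defi}
The \emph{running maxima} of $z$ are $M_n=\max\{\sigma_m(z)\mid m\le n,\ j_m=j_1\}$ for $1\le n\le N$; we also put $M_0=0$. The \emph{elementary step} sends $z$ to the \emph{output} $x_1=M_N$ and the \emph{remainder} $z'=(z_n-M_n+M_{n-1})_{2\le n\le N}$, a vector for the word $\bj'$.
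\end{defi}

This is the tensor product rule for crystals as written in \cite{NZ}, and a discrete form of the Pitman transform of \cite{BBO}. We keep the numbering of positions when passing to $z'$. Since $z_1=M_1$, we have
\begin{equation}\label{e:step}
\sigma_n(z')=\sigma_n(z)-(M_n-M_{n-1})-a_{j_nj_1}M_{n-1}\qquad(n\ge2).
\end{equation}
For $j_n=j_1$ this gives $M_{n-1}=\min\{M_n,-\sigma_n(z')\}$; for other $n$ we have $M_{n-1}=M_n$. This downward recursion recovers $z$ from an arbitrary pair $(x_1,z')$. So the elementary step is a piecewise-linear homeomorphism of $\R^N$, and
\begin{equation}\label{e:first}
z_1=\min\bigl(\{x_1\}\cup\{-\sigma_n(z')\mid n\ge2,\ j_n=j_1\}\bigr).
\end{equation}
Let $\tau(z)=(x_1,\dots,x_N)$ list the outputs of $N$ successive steps. Then $\tau$ is a positively homogeneous piecewise-linear homeomorphism of $\R^N$. For each letter, it preserves the sum of the entries carrying that letter.

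\begin{defi}
For $x\in\R^N$ and $i\in I$, put
\[\ep_i(x)=\max\bigl(\{0\}\cup\{\sigma_n(\tau^{-1}x)\mid j_n=i\}\bigr),\qquad
\ep_i^*(x)=\max\bigl(\{0\}\cup\{\sigma^*_n(x)\mid j_n=i\}\bigr).\]
Starting from $C_\emptyset=\R^0$, define the \emph{string cone}
\[C_\bj=\{(x_1,x')\mid x_1\ge0,\ x'\in C_{\bj'},\ \ep_{j_1}(x')=0\}.\]
For $\lambda,\mu\in\R_{\ge0}^I\cup\{\infty\}$, where $\infty$ imposes no condition, put
\[P_\bj(\lambda,\mu)=\{x\in C_\bj\mid \ep^*_i(x)\le\lambda_i,\ \ep_i(x)\le\mu_i\text{ for all }i\}.\]
Finally, set $\Delta_\bj(\lambda)=P_\bj(\lambda,\infty)$ and $\widetilde\Delta_\bj(\lambda)=P_{\bj^\op}(\infty,\lambda)^\op$.
\end{defi}

\begin{rem}\label{r:cone}
By \eqref{e:first}, $\tau(z)\in C_\bj$ if and only if $z$ and all its successive remainders have nonnegative first entry. Suppose that $\sigma_n(z)$ depends only on $j_n$. Then the remainders are the truncations of $z$, and $\tau(z)=z$. Such a $z$ lies in $C_\bj$ if its entries are nonnegative, and in the interior of $C_\bj$ if they are positive.
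\end{rem}

\section{Crystal bases and convexity}

From now on, $A=(\langle\alpha_j,h_i\rangle)_{i,j}$ is the symmetrizable generalized Cartan matrix of $\mathfrak g$. This section identifies the objects above with the usual ones. Its contents are essentially known.

Let $\B(\infty)$ be the crystal of $U(\mathfrak u^-)$, with highest element $b_\infty$ and Kashiwara's involution $*$. Put $\tilde e_i^{\max}b=\tilde e_i^{\ep_i(b)}b$. The string $\Phi_\bj(b)$ lists the exponents used in applying $\tilde e_{j_1}^{\max},\tilde e_{j_2}^{\max},\dots$ in turn, and $\Psi_\bj(b)=\Phi_{\bj^\op}(b^*)^\op$. For reduced $\bj$, let $\B_\bj=\{\tilde f_{j_1}^{x_1}\cdots\tilde f_{j_N}^{x_N}b_\infty\mid x\in\Z_{\ge0}^N\}$ be the Demazure crystal. We use the following results of Kashiwara.

\begin{enumerate}
\item[(K1)] $\B_\bj\cup\{0\}$ is stable under all $\tilde e_i$, and $\B_\bj^*=\B_{\bj^\op}$ \cite[Sect.\ 3]{Kas2}.
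\item[(K2)] Let $b\in\B_\bj$ and $z=\Psi_\bj(b)$. Then $\ep_i(b)=\max(\{0\}\cup\{\sigma_n(z)\mid j_n=i\})$, and $\Psi_\bj(\tilde e_{j_1}^{\max}b)=(0,z')$. If $\tilde f_ib\in\B_\bj$, then $\tilde f_i$ adds $1$ to $z$ at the last position maximizing $\sigma_n(z)$ among those with $j_n=i$. This is the tensor product rule applied to the Kashiwara embedding (\cite[Theorem 2.2.1]{Kas2}, \cite[Sect.\ 2]{NZ}).
\item[(K3)] For dominant integral $\lambda$, the crystal $\B(\lambda)$ is identified with $\{b\mid\ep_i(b^*)\le\lambda_i\text{ for all }i\}$, compatibly with the $\tilde e_i$ \cite[Proposition 8.2]{Kas3}.
\item[(K4)] Let $J\subset I$ be of finite type. Applying the $\tilde e_j^{\max}$ along any reduced word for $w_J$ sends $b$ to the unique highest element $\tilde e_J^{\max}b$ of its $J$-component. Indeed, a $J$-component of $\B(\lambda)$ is a highest weight crystal, and equals its Demazure crystal for $w_J$.
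\item[(K5)] Let $R$ be the graded dual of $U(\mathfrak u^-)$, a commutative domain. Let $D_i$ be the derivation of $R$ dual to left multiplication by the Chevalley generator $F_i$. The upper global basis at $q=1$ is a basis $\{G(b)\}_{b\in\B(\infty)}$ of $R$ with $G(b_\infty)=1$. For $n=\ep_i(b)$ it satisfies $D_i^nG(b)=n!\,G(\tilde e_i^{\max}b)$ and $D_i^{n+1}G(b)=0$ \cite[Sect.\ 5]{Kas1}.
\end{enumerate}

For $0\ne f\in R$, let $d_i(f)$ be the largest $n$ with $D_i^nf\neq0$. We say that $f$ \emph{has string} $x$ if applying the largest possible powers of $D_{j_1},D_{j_2},\dots,D_{j_N}$ in turn uses the exponents $x$ and ends with a constant.

\begin{lem}\label{l:support}
Let $\bj$ be reduced. If $f$ has string $x$, then some $b\in\B_\bj$ satisfies $\Phi_\bj(b)=x$ and $\ep_i(b)\le d_i(f)$ for all $i$.
\end{lem}

\begin{proof}
Expand $f$ in the basis $G(b)$. The operator $\tilde e_i^{\max}$ is injective on elements with a given value of $\ep_i$. By (K5), $d_i(f)$ is therefore the maximum of $\ep_i$ on the support of $f$. Moreover, the support of $D_i^{d_i(f)}f$ consists of the $\tilde e_i^{\max}b$ with $b$ attaining this maximum. Iterating along $\bj$ gives the required $b$ in the support of $f$.
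\end{proof}

\begin{prop}[{cf.\ \cite{BZ,Lit}}]\label{p:convex}
Let $\bj$ be reduced.
\begin{enumerate}
\item We have $C_\bj\cap\Z^N=\Phi_\bj(\B_\bj)$. For $b\in\B_\bj$ and $x=\Phi_\bj(b)$, we have $\tau^{-1}x=\Psi_\bj(b)$, $\ep_i(x)=\ep_i(b)$ and $\ep_i^*(x)=\ep_i(b^*)$.
\item $C_\bj$ is a rational convex polyhedral cone, and each $\ep_i$ is convex on it.
\end{enumerate}
\end{prop}

\begin{proof}
Induction on $N$, using (K1) and (K2), gives $\tau\Psi_\bj(b)=\Phi_\bj(b)$. The formulas for $\ep_i$ and $\ep_i^*$ are then (K2) for $b$ and for $b^*$. By (K1), the elements of $\B_\bj$ are the $\tilde f_{j_1}^{x_1}b'$ with $x_1\ge0$, $b'\in\B_{\bj'}$ and $\ep_{j_1}(b')=0$. This proves (1).

For $b_1,b_2\in\B_\bj$, the Leibniz rule shows that $f=G(b_1)G(b_2)$ has string $\Phi_\bj(b_1)+\Phi_\bj(b_2)$, and that $d_i(f)=\ep_i(b_1)+\ep_i(b_2)$. By Lemma \ref{l:support}, $C_\bj\cap\Z^N$ is a semigroup on which $\ep_i$ is subadditive. By construction $C_\bj$ is a finite union of rational polyhedral cones, so (2) follows by homogeneity and continuity.
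\end{proof}

By (K3), for integral $\lambda$ our $\Delta_\bj(\lambda)$ and $\widetilde\Delta_\bj(\lambda)$ are thus the polytopes considered in \cite{Fuj}.

\section{Foldings and slices}

Fix a weighted partition, with the notation of the introduction. In this section we embed the folded string cone in the original one.

The vector $\beta_p$ is dominant for $J_p$, with stabilizer $W_{I_0}$ in $W_{J_p}$. It is a nonnegative combination of simple roots, in which every $\alpha_i$ with $i\in I_p$ occurs. The opposition involution of $J_p$ preserves $u$, and hence $I_0$. So $\theta_p$ is an involution, it permutes $\{\alpha_i\}_{i\in I_0}$, and $\theta_p\beta_p=-\beta_p$. Also, $c_i=u_i(\alpha_i,\alpha_i)/(\beta_p,\beta_p)$ vanishes on $I_0$ and is positive on $I_p$.

We write $H_p$ for the linear form $\lambda\mapsto\hat\lambda_p$. If $\lambda$ is balanced, then $\lambda_i=u_i\hat\lambda_p$ for $i\in J_p$, and $\theta_p\lambda=\lambda-\hat\lambda_p\beta_p$.

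\begin{ex}\label{x:foldings}
(1) Let the $I_p$ be the orbits of a group of diagram automorphisms, and assume they are of finite type. Take $u$ constant on orbits. Each $\beta_p$ is invariant, so (F) holds. Choose the root lengths invariant and scale $u$ so that all $c_i=1$; then $\Omega$ sums the coordinates in each block. If the orbits contain no edges, then $\beta_p$ is the average of the $\alpha_i$, $i\in I_p$, and $\hat\lambda_p=\sum_{i\in I_p}\lambda_i$, as in \cite{Fuj}. For $A_{2n}$, the middle orbit has $u_i=1/4$ and $\theta_p=s_ns_{n+1}s_n$, and $\hat A$ is of type $B_n$.

(2) If $I_0=\emptyset$ and the $I_p$ contain no edges, then (F) reads $\sum_{j\in I_q}a_{ij}u_j=\hat a_{pq}u_i$ for $i\in I_p$. The two colour classes of a connected bipartite diagram, weighted by a Perron-Frobenius vector, satisfy this; $B_3\to G_2$ is an instance. So do the standard foldings $D_6\to H_3$ and $E_8\to H_4$.

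(3) Every Coxeter matrix $(m_{pq})$ arises, by a known construction (cf.\ \cite{EH}). For each pair $\{p,q\}$, take a path with $m_{pq}-1$ vertices, or a triangle if $m_{pq}=\infty$. Let $V$ be the product of these vertex sets, and $I_p=\{p\}\times V$. Join $(p,v)$ to $(q,v')$ when $v$ and $v'$ are adjacent in the factor $\{p,q\}$ and agree elsewhere. Let $u$ be the product of the Perron-Frobenius vectors. Then $\hat a_{pq}=-2\cos(\pi/m_{pq})$.

(4) In type $A_{nk-1}$, take $I_p=\{pk\}$ and $u_{pk}=1$ for $1\le p<n$, and let $I_0$ be the rest. In the usual coordinates, the balanced weights are those constant on consecutive groups of $k$ coordinates. Condition (F) holds, and $\hat A$ is of type $A_{n-1}$.
\end{ex}

Assume (F) until the end of Section 5. Together with the symmetry of the form, it gives
\begin{equation}\label{e:F}
\langle\beta_q,h_i\rangle=u_i\hat a_{pq}\quad(i\in J_p),\qquad H_p(\alpha_j)=c_j\hat a_{pq}\quad(j\in J_q).
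\end{equation}
The functions of Section 2 for the matrix $\hat A$ are written $\hat\sigma_k$, $\hat\tau$, $\hat\ep_p$, and so on.

Consider one block $\bj(p)=(j_1,\dots,j_m)$. Put $\nu_l=s_{j_l}\cdots s_{j_m}\beta_p/2$, so that $\nu_1=-\beta_p/2$ and $\nu_{m+1}=\beta_p/2$. Define
\[\xi_l=\langle\nu_{l+1},h_{j_l}\rangle=-\langle\nu_l,h_{j_l}\rangle,\qquad
\eta_l=\xi_l\,\frac{(\alpha_{j_l},\alpha_{j_l})}{(\beta_p,\beta_p)}.\]
These numbers are positive, because $\theta_p$ is minimal in $\theta_pW_{I_0}$. From $\nu_{l+1}-\nu_l=\xi_l\alpha_{j_l}$ we get
\begin{equation}\label{e:H}
\sum_l\xi_l\alpha_{j_l}=\beta_p,\qquad H_p(\lambda)=\sum_l\eta_l\lambda_{j_l}.
\end{equation}
We use the second formula to evaluate $H_p$ on $\R^I$. Let $\xi^{\ge l}$ be $\xi$ with its first $l-1$ entries replaced by $0$. Telescoping gives
\begin{equation}\label{e:xi}
\sigma_n(\xi^{\ge l})=-\langle\nu_l,h_{j_n}\rangle\quad(n\ge l),\qquad
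\sum_{n\ge l}a_{j_lj_n}\xi_n=u_{j_l}+\xi_l .
\end{equation}
In particular $\sigma_n(\xi)=\sigma_n^*(\xi)=u_{j_n}$. The coefficient of $v_n$ in $\sum_l\eta_l\sigma_l(v)$ is $\sigma_n^*(\xi)(\alpha_{j_n},\alpha_{j_n})/(\beta_p,\beta_p)=c_{j_n}$, and likewise with $\sigma$ and $\sigma^*$ exchanged. Hence
\begin{equation}\label{e:eta}
\sum_l\eta_l\sigma_l(v)=\sum_l\eta_l\sigma^*_l(v)=\sum_lc_{j_l}v_l\qquad(v\in\R^m).
\end{equation}

For a word $\bp$, write $\xi_{k,l}$ and $\eta_{k,l}$ for these numbers in the $k$th block. Define $\Upsilon(y)_{k,l}=\xi_{k,l}\,y_k$ for $y\in\R^r$. Equations \eqref{e:F}--\eqref{e:eta} give $\Omega\Upsilon=\mathrm{id}$ and
\begin{align}
\sigma_{k,l}(\Upsilon y)&=u_{j_{k,l}}\hat\sigma_k(y),&
\sigma^*_{k,l}(\Upsilon y)&=u_{j_{k,l}}\hat\sigma^*_k(y),\label{e:up}\\
\sum_l\eta_{k,l}\sigma_{k,l}(z)&=\hat\sigma_k(\Omega z),&
\sum_l\eta_{k,l}\sigma^*_{k,l}(z)&=\hat\sigma^*_k(\Omega z).\label{e:down}
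\end{align}

\begin{lem}\label{l:cox}
The pair $(\hat W,\{\theta_p\})$ is a Coxeter system. If $\bp$ is reduced, then $\Theta(\bp)$ is reduced and $C_\bp$ has nonempty interior.
\end{lem}

\begin{proof}
By (F), $\hat W$ acts on the space of balanced weights. Let $E$ be the open cone in this space on which all $H_p$ are positive. If $wE$ meets $E$, then $w\in W_{I_0}$. As $w$ permutes $\{\alpha_i\}_{i\in I_0}$, this forces $w=1$.

The nonzero form $H_p\circ w$ is a multiple of the restriction of a real coroot, so it has constant sign on $E$. Let $Q_p$ be the set of $w$ for which this sign is positive. Then $1\in Q_p$ and $Q_p\cap\theta_pQ_p=\emptyset$. Suppose that $w\in Q_p$ and $w\theta_q\notin Q_p$. Then $H_p\circ w$ vanishes on the wall $H_q=0$, so the reflections $w^{-1}\theta_pw$ and $\theta_q$ have the same mirror. Their product fixes this wall pointwise and preserves its sides. It therefore maps some point of $E$ into $E$, and $\theta_pw=w\theta_q$. By \cite[Ch.\ IV, \S1.7, Proposition 6]{Bou}, these three properties imply that we have a Coxeter system, and that $Q_p$ consists of the $w$ for which $\theta_pw$ is longer than $w$.

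Now let $\bp$ be reduced, $\rho\in E$, and $\rho_k=\theta_{p_k}\cdots\theta_{p_r}\rho$. The numbers $y_k=H_{p_k}(\rho_{k+1})$ are positive. Apply the letters of $\Theta(\bp)$ to $\rho$ from right to left. The letter at $(k,l)$ subtracts the positive multiple $y_k\xi_{k,l}$ of a simple root, so $\Theta(\bp)$ is reduced. Finally, $\hat\sigma_k(y)=-H_{p_k}(\rho_1)$ depends only on $p_k$. By Remark \ref{r:cone}, $y$ is an interior point of $C_\bp$.
\end{proof}

\begin{prop}\label{p:slice}
We have $\tau\Upsilon=\Upsilon\hat\tau$ and $\Upsilon^{-1}(C_{\Theta(\bp)})=C_\bp$. For $i\in J_p$, we have $\ep_i(\Upsilon y)=u_i\hat\ep_p(y)$ and $\ep^*_i(\Upsilon y)=u_i\hat\ep^*_p(y)$.
\end{prop}

\begin{proof}
Let $y\in\R^r$ have running maxima $M_k$ and remainder $y'$. Write $\bj(p_1)=(j_1,\dots,j_m)$ and $d_k=M_k-M_{k-1}$, so that $d_k=0$ unless $p_k=p_1$. For $1\le l\le m+1$, form $z^{(l)}$ from $\Upsilon(0,y')$ by adding $d_k\xi^{\ge l}$ to each block $k$ with $p_k=p_1$, and then deleting the $l-1$ initial zeros. Thus $z^{(1)}=\Upsilon y$ and $z^{(m+1)}=\Upsilon y'$.

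Let $(k,n)$ be a position of $z^{(l)}$ carrying the letter $i=j_l$. By \eqref{e:xi} and \eqref{e:up}, the value $\sigma_{k,n}(z^{(l)})$ equals $u_i\hat\sigma_k(0,y')+(u_i+\xi_l)M_{k-1}$, plus $d_k\xi_l$ if $n\ge l$. If $p_k\ne p_1$, then $i\in I_0$ and $u_i=d_k=0$. Otherwise $\hat\sigma_k(0,y')=\hat\sigma_k(y)-M_k-M_{k-1}$ by \eqref{e:step}. In both cases,
\begin{equation}\label{e:state}
\sigma_{k,n}(z^{(l)})=u_i\bigl(\hat\sigma_k(y)-M_k\bigr)+
\begin{cases}\xi_lM_{k-1}&(n<l),\\ \xi_lM_k&(n\ge l).\end{cases}
\end{equation}
The first summand is nonpositive, and it vanishes if $k=1$ or $d_k>0$. So the running maximum of $z^{(l)}$ changes only at the positions $(k,l)$, where it changes by $\xi_ld_k$. The elementary step therefore sends $z^{(l)}$ to the output $\xi_lM_r$ and the remainder $z^{(l+1)}$.

Induction on $r$ now gives $\tau\Upsilon=\Upsilon\hat\tau$. The first entry of $z^{(l)}$ is $\xi_ly_1$ for $l\le m$, so Remark \ref{r:cone} gives the statement on cones. The last assertions follow from \eqref{e:up}.
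\end{proof}

\section{The projection theorem}

In this section we pass from slices to projections. Call $y\in\R^r$ \emph{generic} if, for $y$ and for each of its successive remainders, the values $\hat\sigma_k$ are pairwise distinct. Passing to a remainder is a continuous open map, so the generic points are dense.

\begin{prop}\label{p:local}
If $y$ is generic, then $\Omega\tau(z)=\hat\tau(\Omega z)$ for all $z$ in a neighbourhood of $\Upsilon y$.
\end{prop}

\begin{proof}
Keep the notation of the previous proof, and perform the first $m$ elementary steps on $z$. Let $M_{k,l}$ be the running maximum at the end of block $k$ during step $l$. Put $L_k=\sum_lc_{j_l}M_{k,l}$. Then $\Omega$ sends the block of $m$ outputs to $L_r$, and it sends the final remainder to $(\Omega(z)_k-L_k+L_{k-1})_{k\ge2}$. That remainder is close to $\Upsilon y'$. By induction on $r$, it suffices to show that the $L_k$ are the running maxima of $\Omega z$.

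The vector entering step $l$ is close to $z^{(l)}$, so strict inequalities between the values \eqref{e:state} persist. So do those between the values $\hat\sigma_k$ of $y$, on passing to $\Omega z$. We distinguish two cases.

\emph{Case 1: $k\ge2$ and $d_k=0$.} We must show that $L_k=L_{k-1}$. Only steps with $j_l\in I_{p_1}$ contribute, since $c$ vanishes on $I_0$. If $p_k\ne p_1$, such a letter does not occur in block $k$. If $p_k=p_1$, then $\hat\sigma_k(y)<M_k$ by genericity, and $u_{j_l}>0$. The values \eqref{e:state} in block $k$ are then strictly below the running maximum. In either case $M_{k,l}=M_{k-1,l}$.

\emph{Case 2: $k=1$ or $d_k>0$.} We must show that $L_k=\hat\sigma_k(\Omega z)$. Let $v\in\R^m$ be the vector for the single block $\bj(p_1)$ with $\sigma_n(v)=\sigma_{k,n}(z)$ for all $n$. Run the elementary steps on $z$ and on $v$ in parallel. We claim that, before step $l$, the value of $\sigma_{k,n}$ in the first run equals that of $\sigma_n$ in the second for all $n\ge l$.

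This holds for $l=1$. Assume it for $l$. By \eqref{e:state}, the value at $(k,l)$ strictly exceeds the values at all earlier positions with letter $j_l$. So the two runs have the same running maxima at the positions $n\ge l$. By \eqref{e:step}, the claim follows for $l+1$.

This argument also shows that $M_{k,l}=\tau(v)_l$. Since $\tau$ preserves the sum of the entries carrying each letter, \eqref{e:eta} and \eqref{e:down} give
\[L_k=\sum_lc_{j_l}v_l=\sum_l\eta_l\sigma_l(v)=\sum_l\eta_l\sigma_{k,l}(z)=\hat\sigma_k(\Omega z).\qedhere\]
\end{proof}

For $\gamma=\sum_in_i\alpha_i$, put $|\gamma|=\sum_ic_in_i$. The next lemma does not use (F).

\begin{lem}\label{l:intrinsic}
Let $b_0\in\B(\infty)$ and $b_k=\tilde e^{\max}_{J_{p_k}}b_{k-1}$. Then the $k$th entry of $\Omega\Phi_{\Theta(\bp)}(b_0)$ is $|\wt b_k-\wt b_{k-1}|$.
\end{lem}

\begin{proof}
Let $b_k'$ be the element reached from $b_0$ after the first $k$ blocks of $\Theta(\bp)$. The entry in question is $|\wt b'_k-\wt b'_{k-1}|$. The word $\bj(p)$, followed by a reduced word for $w_{I_0}$, is a reduced word for $w_{J_p}$. By (K4) and induction, $\tilde e_{I_0}^{\max}b_k'=\tilde e^{\max}_{J_{p_k}}b'_{k-1}=b_k$ for $k\ge1$. The lemma follows, because $|\alpha_i|=0$ for $i\in I_0$.
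\end{proof}

We regard $\infty$ as balanced, with $\hat\infty=\infty$, and write $\ep(x)=(\ep_i(x))_{i\in I}$ and $\ep^*(x)=(\ep^*_i(x))_{i\in I}$.

\begin{thm}\label{t:main}
Let $\bp$ be a reduced word for a folding.
\begin{enumerate}
\item We have $\Omega(C_{\Theta(\bp)})=C_\bp$.
\item For $x\in C_{\Theta(\bp)}$ and $p\in\hat I$, we have $\hat\ep_p(\Omega x)\le H_p(\ep(x))$ and $\hat\ep^*_p(\Omega x)\le H_p(\ep^*(x))$.
\item For all $\lambda,\mu\in\R^I_{\ge0}\cup\{\infty\}$, we have $\Omega(P_{\Theta(\bp)}(\lambda,\mu))\subset P_\bp(\hat\lambda,\hat\mu)$. Equality holds if $\lambda$ and $\mu$ are balanced.
\end{enumerate}
\end{thm}

\begin{proof}
The inequality for $\ep^*$ follows from \eqref{e:H} and \eqref{e:down}. We prove (1) and the inequality for $\ep$ together, by induction on $r$. The case $r=0$ is trivial.

For (1), the inclusion $\supset$ follows from Proposition \ref{p:slice}. By Proposition \ref{p:convex}, it suffices to check $\subset$ on the points $\Phi_{\Theta(\bp)}(b)$ with $b\in\B_{\Theta(\bp)}$. By (K1), the element $b_1=\tilde e^{\max}_{J_{p_1}}b$ lies in $\B_{\Theta(\bp')}$. Lemma \ref{l:intrinsic} gives $\Omega\Phi_{\Theta(\bp)}(b)=(y_1,y')$ with $y_1\ge0$ and $y'=\Omega\Phi_{\Theta(\bp')}(b_1)$. By induction, $y'\in C_{\bp'}$ and $\hat\ep_{p_1}(y')\le H_{p_1}(\ep(b_1))=0$. Hence $(y_1,y')\in C_\bp$.

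Now let $x\in C_{\Theta(\bp)}$. We may add to $x$ the image under $\Upsilon$ of an arbitrarily small interior point of $C_\bp$; such points exist by Lemma \ref{l:cox}. By continuity, we may therefore assume that $y=\hat\tau^{-1}(\Omega x)$ is generic. Put
\[x_t=(1-t)\Upsilon\Omega x+tx,\qquad g(t)=H_p(\ep(x_t))\qquad(0\le t\le1).\]
By (1) and Proposition \ref{p:slice}, $x_0\in C_{\Theta(\bp)}$ and $g(0)=\hat\ep_p(\Omega x)$. By Proposition \ref{p:convex} and \eqref{e:H}, the function $g$ is convex.

For small $t$, the point $z_t=\tau^{-1}x_t$ is close to $z_0=\Upsilon y$. Proposition \ref{p:local} gives $\hat\tau(\Omega z_t)=\Omega x_t=\Omega x$, that is, $\Omega z_t=y$. So for every $k$ with $p_k=p$,
\[g(t)\ge\sum_l\eta_{k,l}\sigma_{k,l}(z_t)=\hat\sigma_k(y).\]
As $g(t)\ge0$ too, we get $g(t)\ge g(0)$ for small $t>0$. Convexity then gives $g(1)\ge g(0)$, which proves (2).

The inclusion in (3) follows from (1) and (2). If $\lambda$ and $\mu$ are balanced, then $\Upsilon$ maps $P_\bp(\hat\lambda,\hat\mu)$ into $P_{\Theta(\bp)}(\lambda,\mu)$ by Proposition \ref{p:slice}. Since $\Omega\Upsilon=\mathrm{id}$, equality holds.
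\end{proof}

Taking $\mu=\infty$ gives the assertion of Theorem A for string polytopes. Each $\theta_p$ is an involution, so $\bj(p)^\op$ is also a reduced word for it. Applying (3) to $\bp^\op$, these reversed blocks, and the pair $(\infty,\lambda)$ gives the assertion for Nakashima-Zelevinsky polytopes.

\section{Necessity of the hypotheses}

We first prove the converse in Theorem A, in a form that allows any matrix in place of $\hat A$.

\begin{prop}\label{p:converse}
Consider a weighted partition and a balanced $\lambda$ with all $\hat\lambda_p>0$. Suppose that, for all $p\ne q$, the polygon $\Omega(\Delta_{\Theta(p,q)}(\lambda))$ is the string polytope of the word $(p,q)$ for some real matrix and some weight. Then {\rm(F)} holds.
\end{prop}

\begin{proof}
The word $\Theta(p,q)$ is reduced, since $\theta_q\lambda$ is positive on $I_p$ and zero on $I_0$. Let $K=\lambda-\operatorname{conv}(W_{J_q}\lambda)$. We claim that
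\begin{equation}\label{e:polygon}
\Omega(\Delta_{\Theta(p,q)}(\lambda))=\{(t,|\gamma|)\mid\gamma\in K,\ 0\le t\le H_p(\lambda-\gamma)\}
\end{equation}
for every dominant $\lambda$ vanishing on $I_0$. Both sides are homogeneous and continuous in $\lambda$, so we may take $\lambda$ integral. The Demazure crystal of $\theta_q$ in $\B(\lambda)$ is the $J_q$-component of the highest element. That of $\theta_p\theta_q$ is the union of the $J_p$-components of its $I_0$-highest elements, and these elements are $J_p$-highest. On a $J_p$-component with highest weight $\nu$, the function $|\nu-\wt b|$ has minimum $0$ and maximum $|\nu-w_{J_p}\nu|=H_p(\nu)$. Both $|\cdot|$ and $H_p$ vanish on the $\alpha_i$ with $i\in I_0$. Hence Lemma \ref{l:intrinsic}, applied to all multiples of $\lambda$, gives \eqref{e:polygon}.

Return to the given $\lambda$. On $K$, the form $|\cdot|$ attains its minimum only at $0$, and its maximum only at $\hat\lambda_q\beta_q$. In any string polytope for $(p,q)$, the largest first coordinate is an affine function of the second; call its slope $\kappa$. By \eqref{e:polygon}, the linear form $H_p+\kappa|\cdot|$ is nonnegative on $K$ and vanishes at $\hat\lambda_q\beta_q$. It therefore vanishes at $\hat\lambda_q\beta_q/2$, which is the barycentre of the vertices of $K$, and hence on all of $K$. Since $\lambda_j\alpha_j\in K$ for $j\in I_q$, we get $H_p(\alpha_j)=-\kappa c_j$ for all $j\in J_q$. Thus $(\langle\beta_p,h_j\rangle)_{j\in J_q}$ is a multiple of $(u_j)_{j\in J_q}$.
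\end{proof}

The next proposition applies to Fujita's setting, in which $\omega$ always fixes a vertex. With Theorem A, it proves the equivalence in Theorem B (1).

\begin{prop}\label{p:weights}
Consider a folding of a connected diagram such that $I_0=\emptyset$, no $I_p$ contains an edge, and some $I_p$ is a single vertex. If $\lambda$ is dominant and $\Omega(\Delta_{\Theta(\bp)}(\lambda))=\Delta_\bp(\hat\lambda)$ for all reduced $\bp$, then $\lambda$ is balanced.
\end{prop}

\begin{proof}
Here $\xi_l=u_{j_l}$ and $\eta_l=c_{j_l}$. If $i\in I_p$ is joined to $j\in I_q$, then $-\hat a_{pq}\ge u_j/u_i$, so $\hat a_{pq}\hat a_{qp}\ge1$.

Fix $q$, and take a shortest path $q_0,\dots,q_n=q$ in the diagram of $\hat A$ with $I_{q_0}$ a single vertex. The word $\bp=(q_n,\dots,q_1,q_0,q_1,\dots,q_n)$ is reduced, because conjugating by a new generator joined to the support raises the length by two. Define $t_k\ge0$ by $t_n=\hat\lambda_q$ and $t_k=-\hat a_{q_kq_{k-1}}t_{k-1}$, and let $y=(0,\dots,0,t_0,\dots,t_n)$.

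For $k\ge1$, the form $\hat\sigma$ vanishes on $y$ at both positions with letter $q_k$. So $y\in C_\bp$ by Remark \ref{r:cone}. At positions with letter $q_k$, the value of $\hat\sigma^*$ is $t_k(1-\hat a_{q_kq_{k+1}}\hat a_{q_{k+1}q_k})\le0$ if $k<n$, and $\hat\lambda_q$ if $k=n$. Hence $y\in\Delta_\bp(\hat\lambda)$.

A lift of $y$ to $\Delta_{\Theta(\bp)}(\lambda)$ has the form $(0,x)$, where $x$ occupies the last $n+1$ blocks. The letters of $x$ are distinct, so $\tau(x)=x$. The leading zeros force $\ep_i(x)=0$ for $i\in I_{q_1}\cup\dots\cup I_{q_n}$. The corresponding values of $\sigma$ on $x$ are thus nonpositive, and by \eqref{e:down} they all vanish. As $I_{q_0}$ is a single vertex, $x$ and $\Upsilon(t_0,\dots,t_n)$ have the same $\sigma$-coordinates, so they are equal. The last block now gives $\lambda_i\ge u_i\hat\lambda_q$ for $i\in I_q$. Applying $H_q$ shows that all these inequalities are equalities.
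\end{proof}

In the two examples below we use the rank two facts from \cite[Sect.\ 2]{Lit}: if $a_{ij}=a_{ji}=-1$ and $\Phi_{(i,j,i)}(b)=(x_1,x_2,x_3)$, then $x_3\le x_2$ and $\ep_j(b)=\max\{x_3,x_2-x_1\}$.

\begin{ex}[A lattice point that does not lift]
Fold $D_4$ to $G_2$. Let $I_p=\{1,2,3\}$ be the outer vertices, $I_q=\{4\}$, and all $c_i=1$, so that $\hat a_{pq}=-3$ and $\hat a_{qp}=-1$. Take the invariant weight $\lambda=\varpi_1+\varpi_2+\varpi_3$, for which $\hat\lambda=(3,0)$, and $\bp=(p,q,p,q,p)$.

The successive remainders of $(0,1,2,1,2)$ are $(1,2,1,2)$, $(2,1,2)$, $(1,1)$ and $(1)$, and the outputs are $y=(0,1,3,1,1)$. So $y\in C_\bp$. As $\hat\sigma^*(y)=(2,-1,2,0,1)$, we have $y\in\Delta_\bp(\hat\lambda)$.

An integral lift of $y$ has the form $x=(0,0,0,1,v_1,v_2,v_3,1,v'_1,v'_2,v'_3)$ with $\sum v_i=3$ and $\sum v'_i=1$. The corresponding crystal element has string $(0,1,v_i)$ for the word $(i,4,i)$. Hence $v_i\le1$, and so all $v_i=1$. Some $v'_i$ equals $1$, and then $\ep_i^*(x)\ge v_i-1+2v'_i=2>\lambda_i$. Thus no lattice point of $\Delta_{\Theta(\bp)}(\lambda)$ maps to $y$.
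\end{ex}

\begin{ex}[A strict inclusion of Nakashima-Zelevinsky polytopes]
Fold $A_9$ to $C_5$, and take $\lambda=\varpi_1+\varpi_7$ and $\bp^\op=\bj=(3,2,1,2,3,4,3)$. Only two orthogonal copies of $A_4$ are involved. After reversal, the inclusion of Theorem A becomes the following inclusion in type $A_4$:
\[P_\bj(\infty,\varpi_1)+P_\bj(\infty,\varpi_3)\subset P_\bj(\infty,\varpi_1+\varpi_3).\]
The point $y=(1,0,1,1,0,1,1)$ has $\sigma(y)=(1,-1,1,-1,1,0,1)$. By Remark \ref{r:cone}, it lies in the right-hand side.

Let $x\in C_\bj$ and $z=\tau^{-1}x$. Then $z_7=\ep_3^*(x)$, so
\[\ep_4(x)\ge z_6-z_1-z_5=x_6-x_1-x_5-x_7+\ep_3^*(x).\]
Bounding $\ep_3^*$ below by $\sigma_5^*$ and by $\sigma_1^*$ gives $\ep_4(x)\ge x_7-x_1$ and $\ep_4(x)\ge x_5+x_7-x_2-x_4$. Moreover $x_1=\ep_3(x)$, and $x_4\le\ep_1(x)$ by the rank two facts. So $x_7=0$ on $P_\bj(\infty,\varpi_1)$, and $x_7\le x_2$ on $P_\bj(\infty,\varpi_3)$. Since $y_7>y_2$, the point $y$ is not in the left-hand side.
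\end{ex}

\section{Alternating words and lattice points}

It remains to prove the positive part of Theorem B (2). We do so for all symmetric Kac-Moody algebras.

\begin{thm}\label{t:lattice}
Let $A$ be symmetric. Consider a folding such that $I_0=\emptyset$, no $I_p$ contains an edge, and all $c_i=1$. For every alternating reduced word $\bp$ and every dominant integral $\lambda$, the map $\Omega$ sends the lattice points of $\widetilde\Delta_{\Theta(\bp)}(\lambda)$ onto those of $\widetilde\Delta_\bp(\hat\lambda)$. Moreover, $\Omega(\widetilde\Delta_{\Theta(\bp)}(\lambda))=\widetilde\Delta_\bp(\hat\lambda)$.
\end{thm}

For a position $n$ of a word $\bj$, let $n^-$ be the previous position with the same letter. Put
\[\delta_n(x)=\begin{cases}
-x_n-x_{n^-}-\sum_{n^-<m<n}a_{j_nj_m}x_m&\text{if $n^-$ exists},\\
\lambda_{j_n}-x_n-\sum_{m<n}a_{j_nj_m}x_m&\text{otherwise}.
\end{cases}\]
Let $X_\bj(\lambda)\subset\Z^N$ be the smallest set that contains $0$ and is closed under adding $1$ to $x_n$ whenever $\delta_n(x)>0$. This rule, and the graded modules used below, are modelled on $q$-characters and graded quiver varieties (cf.\ \cite{Nak}). The use of socle series follows \cite{GLS}.

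\begin{lem}\label{l:closure}
Let $A$ be symmetrizable, $\bj$ reduced, and $\lambda$ dominant integral. Then $P_\bj(\infty,\lambda)\cap\Z^N\subset X_\bj(\lambda)$. Equality holds if $A$ is symmetric and $\bj$ is alternating.
\end{lem}

\begin{proof}
The lattice points are the vectors $x=\Psi_{\bj^\op}(b)^\op$ with $b\in\B_{\bj^\op}\cap\B(\lambda)$. By (K1), each such $b$ is reached from the highest element by operators $\tilde f_i$, without leaving this set. By (K2), $\tilde f_i$ adds $1$ to $x$ at the first position $n$ maximizing $\sigma^*_n(x)$ among those with letter $i$. If $n^-$ exists, then $\delta_n(x)=\sigma_n^*(x)-\sigma^*_{n^-}(x)>0$. Otherwise $\delta_n(x)$ equals $\varphi_i(b)$, computed in $\B(\lambda)$, which is positive. This proves the inclusion.

Now let $A$ be symmetric and $\bj$ alternating. The preprojective algebra has $-a_{ij}$ arrows $h\colon i\to j$ for $i\ne j$, and one relation $\sum_h\pm\bar hh=0$ at each vertex. Let $n(j)$ be the last position before $n$ with letter $j$. Spaces indexed by positions that do not exist are understood to be zero.

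Say that $x$ is \emph{realized} if there are a module $V=\bigoplus_nV_n$, and linear maps $V_n\to\mathbb C^{\lambda_{j_n}}$ at the first occurrence $n$ of each letter, with the following properties. The space $V_n$ has dimension $x_n$ and sits at the vertex $j_n$. Each arrow $j_n\to j$ maps $V_n$ to $V_{n(j)}$. Finally, for every $n$ the combined map
\[V_n\longrightarrow T_n=\bigoplus_{h\colon j_n\to j}V_{n(j)}\quad\bigl({}\oplus\mathbb C^{\lambda_{j_n}}\text{ if $n^-$ does not exist}\bigr)\]
is injective.

Since $\bj$ is alternating, $\dim T_n-\dim V_{n^-}=x_n+\delta_n(x)$. For the same reason, the relation on $V_n$ says that $V_n$ lands in the kernel of the map $T_n\to V_{n^-}$ given by the arrows $\pm\bar h$. If $\delta_n(x)>0$, this kernel is larger than $V_n$, and we may enlarge $V_n$ by one vector from it. The other relations and injectivity conditions are unaffected. Hence every point of $X_\bj(\lambda)$ is realized.

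Let $V$ realize $x$; it is nilpotent, as arrows lower positions. By Lusztig's construction (\cite[Sect.\ 12]{Lus2}; see also \cite{GLS}), there is an element $f_V\in R$ with the following property. Its value on a product of divided powers $F_{i_1}^{(t_1)}\cdots F_{i_k}^{(t_k)}$ is the Euler characteristic of the variety of flags of submodules of $V$ whose successive quotients, from the bottom, are $S_{i_1}^{t_1},\dots,S_{i_k}^{t_k}$. Here $S_i$ is the simple module at $i$. So if the $S_i$-part $V'$ of the socle has dimension $t$, then $D_i^{t+1}f_V=0$ and $D_i^tf_V=t!\,f_{V/V'}$.

By alternation and injectivity, the $S_{j_n}$-part of the socle of $V/\bigoplus_{m<n}V_m$ is exactly $V_n$. Likewise, the $S_i$-part of the socle of $V$ embeds in $\mathbb C^{\lambda_i}$. Thus $f_V$ has string $x$, and $d_i(f_V)\le\lambda_i$ for all $i$. Lemma \ref{l:support} gives $x\in P_\bj(\infty,\lambda)$.
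\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lattice}]
We have $\hat\lambda_p=\sum_{i\in I_p}\lambda_i$, and $\hat a_{pq}=\sum_{i\in I_p}a_{ij}$ for $j\in I_q$. So $\hat A$ is a symmetrizable generalized Cartan matrix. The word $\bj=\Theta(\bp)^\op$ is alternating. For the words $\bj$ and $\bp^\op$, we have $\hat\delta_k(\Omega x)=\sum_l\delta_{k,l}(x)$. If this sum is positive, so is one of its terms. Hence $X_{\bp^\op}(\hat\lambda)\subset\Omega(X_\bj(\lambda))$. Lemma \ref{l:closure} and Theorem \ref{t:main} now give
\[P_{\bp^\op}(\infty,\hat\lambda)\cap\Z^r\subset X_{\bp^\op}(\hat\lambda)\subset\Omega\bigl(P_\bj(\infty,\lambda)\cap\Z^N\bigr)\subset P_{\bp^\op}(\infty,\hat\lambda)\cap\Z^r .\]
This proves the statement on lattice points. Applying it to all positive integer multiples of $\lambda$ gives the equality of polytopes.
\end{proof}

\begin{rem}
We have not determined, for an arbitrary fixed word, which unbalanced weights give equality in Theorem A.
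\end{rem}

\end{document}
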